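\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\afont}{\mathbf{A}}
\newcommand{\bfont}{\mathbf{B}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Khat}{\widehat{K}_\infty}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\frD}{\mathfrak{d}}
\newcommand{\frM}{\mathfrak{m}}
\newcommand{\vp}{\operatorname{val}_p}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{K\"ahler differentials and Lipschitz vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\infty$ be an almost totally ramified one-dimensional $p$-adic Lie extension of a $p$-adic field $K$. We give a short proof of Berger's theorem that $K_\infty$ fails to be dense in the $\operatorname{Gal}(\overline{K}/K_\infty)$-invariants of $\mathbf{B}_{\mathrm{dR}}^+/\operatorname{Fil}^2 \mathbf{B}_{\mathrm{dR}}^+$. It rests on one estimate, which comes from the binomial formula: the integers of $K_\infty$ whose K\"ahler differential vanishes have uniformly Lipschitz orbit maps. Together with Ax's inequality, this estimate also yields Berger's descriptions of the kernel of the differential and of the closure of $K_\infty$. Neither normalized traces nor the theory of the field of norms are needed.
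\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$, with perfect residue field of characteristic $p$. Write $\Cp$ for the completion of an algebraic closure $\Kbar$, and normalize its valuation by $\vp(p)=1$. Throughout, $K_\infty \subset \Kbar$ is a Galois extension of $K$ such that $\Gal(K_\infty/K)$ is a one-dimensional $p$-adic Lie group with open inertia subgroup. Put $H=\Gal(\Kbar/K_\infty)$. We denote by $\bfont_2$ the Banach algebra $\bdr^+/\Fil^2\bdr^+$, by $\theta : \bfont_2 \to \Cp$ its residue map, and by $\bfont_2(\Khat)$ the image of $(\bdr^+)^H$ in $\bfont_2$.

Iovita and Zaharescu \cite{IZ99} studied which algebraic extensions of $K$ are dense in the corresponding rings of periods, and Ponsinet \cite{P20,P24} has applied this question to universal norms and Bloch-Kato groups. The following theorem is due to Colmez for the cyclotomic extension (prop 8.2 of \cite{IZ99}), and in general it is the main result of Berger's paper \cite{B24}. The purpose of this note is to give a simpler proof.

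\begin{enonce*}{Theorem A}
The closure of $K_\infty$ in $\bfont_2(\Khat)$ is a proper subspace.
\end{enonce*}

The topology that $\bfont_2$ induces on $K_\infty$ is defined by the kernel $\OO_{K_\infty}^{d=0}$ of the derivation $d : \OO_{K_\infty} \to \Omega_{\OO_{K_\infty}/\OO_K}$. Choose an open subgroup $\Gamma \simeq \Zp$ of the inertia subgroup of $\Gal(K_\infty/K)$, and a topological generator $g$ of $\Gamma$. For $n \geq 0$, put $g_n=g^{p^n}$ and let $K_n$ be the subfield of $K_\infty$ fixed by $g_n$. Berger reaches theorem A by first determining $\OO_{K_\infty}^{d=0}$ and then the closure of $K_\infty$. We reprove these two results as well.

\begin{enonce*}{Theorem B}
There is an integer $r \geq 0$ such that each of the two modules $\OO_{K_\infty}^{d=0}$ and $\sum_{n \geq 0} p^n \OO_{K_n}$ contains $p^r$ times the other.
\end{enonce*}

Let $R$ be the set of $x \in \Khat$ whose orbit map $\Gamma \to \Khat$ is of class $C^1$ with derivative $0$.

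\begin{enonce*}{Theorem C}
The map $\theta$ induces an isomorphism from the completion of $K_\infty$ in $\bfont_2(\Khat)$ onto $R$.

Moreover, $R$ is a field, and its elements are exactly the sums $\sum_{n \geq 0} p^n y_n$ in which $y_n \in K_n$ tends to $0$.
\end{enonce*}

We derive all three theorems from the existence of a constant $c$ such that
\[ \vp(g_m(x)-x) \geq m-c \quad\text{for all $x \in \OO_{K_\infty}^{d=0}$ and all $m \geq 0$.} \tag{$*$} \]
This is prop \ref{lipschitz}, and its proof only involves a single uniformizer of a single field $K_n$. Theorem A follows directly: the inequality passes to $p$-adic limits, and for large $m$ a uniformizer of $K_{m+1}$ violates it. For theorems B and C we add Ax's inequality, the elementary estimate behind the Ax-Sen-Tate theorem, which turns $(*)$ into an approximation of $x$ by elements of $K_m$.

The proof in \cite{B24} rewrites an element of $\OO_{K_\infty}^{d=0}$ layer by layer along a norm compatible sequence of uniformizers, using congruences from the theory of strictly APF extensions \cite{W83}. It then decomposes the completion of $K_\infty$ by means of Tate's normalized traces, in order to show that $\theta$ is injective on it. Both steps disappear here, and theorem A no longer depends on theorem B. We use the same background as \cite{B24} on differentials, periods and the different; it is stated in \S\ref{diffsec} and in prop \ref{tate}.

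We keep one idea from \S 3 of \cite{B24} (where the reader is also referred to lemma 4.3.2 of \cite{F05}): to expand $x$ in powers of a uniformizer and read the condition $dx=0$ on the coefficients. Studying the density question through $d$ goes back to \cite{IZ99}. The congruence that opens the proof of lemma \ref{powers} is a standard fact about wild automorphisms (compare \cite{S69}), and the rate at which $g_m(x)-x$ tends to $0$ is also what defines the super-H\"older vectors of \cite{BR22} in characteristic $p$.

\section{Differentials and periods}
\label{diffsec}

This section collects three standard facts. The different of a finite extension $L/F$ is written $\frD_{L/F}$.

\begin{prop}
\label{omega}
Let $K \subset F \subset L \subset M \subset \Kbar$ be fields, with $F/K$ finite.
\begin{enumerate}
\item If $L/F$ is finite, then $\OO_L=\OO_F[\alpha]$ for some $\alpha$, which can be taken to be any uniformizer if $L/F$ is totally ramified. The $\OO_L$-module $\Omega_{\OO_L/\OO_F}$ is generated by $d\alpha$, and its annihilator is $\frD_{L/F} = P'(\alpha)\OO_L$, where $P$ is the minimal polynomial of $\alpha$ over $F$.
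\item The natural map $\Omega_{\OO_L/\OO_F} \to \Omega_{\OO_M/\OO_F}$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
These are in chapter III of \cite{S68} and \S 2 of \cite{F82}.
\end{proof}

The ring $\bfont_2$ contains $\Kbar$, on which $\theta$ is the identity. Let $\OO_{\Cp}^\flat$ be the tilt of $\OO_{\Cp}$, and let $\afont_2 \subset \bfont_2$ be the $\OO_K$-algebra generated by the image of $W(\OO_{\Cp}^\flat)$.

\begin{prop}
\label{ball}
The subring $\afont_2$ is open and bounded in $\bfont_2$, and $K_\infty \cap \afont_2 = \OO_{K_\infty}^{d=0}$.
\end{prop}

\begin{proof}
With $\Kbar$ in place of $K_\infty$, this is due to Fontaine and Colmez (\S\S 1.4--1.5 of \cite{F94}, theorem 3.1 of \cite{C12}). Intersect with $K_\infty$ and use (2) of prop \ref{omega}.
\end{proof}

\begin{prop}
\label{lift}
\begin{enumerate}
\item Every element of $\OO_{\Khat}$ is $\theta(z)$ for some $z \in \afont_2 \cap \bfont_2(\Khat)$.
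\item We have $\bfont_2(\Khat) = \bfont_2^H$. In particular, $\bfont_2(\Khat)$ is closed in $\bfont_2$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $\Khat$ is perfectoid (theorem 2.13 of \cite{CG96} and remark 3.3 of \cite{S12}). Hence $\theta : W(\OO_{\Khat}^\flat) \to \OO_{\Khat}$ is onto, which gives (1), and its kernel contains a generator $\xi$ of $\Fil^1\bdr^+$ (lemma 6.3 of \cite{S13}). By the Ax-Sen-Tate theorem, $\theta(\bfont_2^H) \subset \Khat$ and $(\Cp \cdot \xi)^H = \Khat \cdot \xi$. Therefore $W(\OO_{\Khat}^\flat)[1/p]$ maps onto $\bfont_2^H$, which gives (2).
\end{proof}

\section{Ramification and the Lipschitz estimate}
\label{ramsec}

The goal of this section is $(*)$. The extension $K_\infty/K_0$ is a totally ramified $\Zp$-extension with layers $K_n$. Let $e$ be the absolute ramification index of $K_0$.

\begin{prop}
\label{tate}
There is an integer $a \geq 0$ such that, for every $n \geq 0$,
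\[ n-a \leq \vp(\frD_{K_n/K_0}) \leq \vp(\frD_{K_n/K}) \leq n+a. \]
\end{prop}

\begin{proof}
Tate shows in \S 3.1 of \cite{T67} that $\vp(\frD_{K_n/K_0})-n$ is bounded, and we have $\frD_{K_n/K} = \frD_{K_n/K_0} \cdot \frD_{K_0/K}$.
\end{proof}

Put $c = a + \lceil \log_p e \rceil$, where $\log_p$ is the real logarithm in base $p$.

\begin{lemm}
\label{powers}
If $\pi$ is a uniformizer of $K_n$, and if $0 \leq m \leq n$ and $i \geq 1$, then
\[ \vp(g_m(\pi^i)-\pi^i) \geq \vp(i \pi^i) + m-n-\log_p e. \]
\end{lemm}

\begin{proof}
Let $\frM = \pi \OO_{K_n}$. As $K_n/K_0$ is totally ramified of degree $p^n$, its Galois group equals its wild inertia subgroup, so $g-1$ maps $\frM^j$ into $\frM^{j+1}$ for all $j$. We have $g_m-1 \equiv (g-1)^{p^m} \bmod p\ZZ[g]$ and $p \in \frM^{p^m}$, whence $(g_m-1)(\pi) \in \frM^{p^m+1}$. In other words, $g_m(\pi) = \pi(1+u)$ with $\vp(u) \geq s$, where $s = p^{m-n}/e$. The binomial formula gives
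\[ g_m(\pi^i)-\pi^i = i \pi^i \sum_{j=1}^i \binom{i-1}{j-1} \frac{u^j}{j}. \]
Since $t \geq \log_p t$ for every real $t>0$, we have $\vp(u^j/j) \geq js - \log_p j \geq \log_p s$.
\end{proof}

\begin{prop}
\label{lipschitz}
If $x$ belongs to the $p$-adic closure of $\OO_{K_\infty}^{d=0}$ in $\Khat$, then for all $m \geq 0$ we have $\vp(g_m(x)-x) \geq m-c$.
\end{prop}

\begin{proof}
By continuity of $g_m$, it suffices to treat $x \in \OO_{K_\infty}^{d=0}$. Choose $n \geq m$ such that $x \in K_n$, and a uniformizer $\pi$ of $K_n$, and write $x = \sum_{i=0}^{p^n-1} x_i \pi^i$ with $x_i \in \OO_{K_0}$. By prop \ref{omega}, the differential of $x$ vanishes in $\Omega_{\OO_{K_n}/\OO_K}$, hence in its quotient $\Omega_{\OO_{K_n}/\OO_{K_0}}$, and so
\[ \sum_{i=1}^{p^n-1} i x_i \pi^{i-1} \in \frD_{K_n/K_0}. \]
The valuations of the nonzero terms are distinct modulo $\vp(K_0^\times)$, so every term lies in $\frD_{K_n/K_0}$. Thus $\vp(i x_i \pi^i) \geq n-a$, and lemma \ref{powers} shows that for each $i \geq 1$,
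\[ \vp\bigl(x_i (g_m(\pi^i)-\pi^i)\bigr) \geq (n-a) + (m-n-\log_p e) \geq m-c. \]
It remains to sum over $i$.
\end{proof}

\begin{coro}
\label{unif}
If $m > 2a+c+1$, then no uniformizer of $K_{m+1}$ lies in the $p$-adic closure of $\OO_{K_\infty}^{d=0}$.
\end{coro}

\begin{proof}
Let $\pi$ be such a uniformizer and $P$ its minimal polynomial over $K_m$. As $g_m(\pi)-\pi$ divides $P'(\pi)$, prop \ref{tate} gives $\vp(g_m(\pi)-\pi) \leq \vp(\frD_{K_{m+1}/K_m}) \leq 2a+1 < m-c$.
\end{proof}

This is all that theorem A requires, and the reader can go directly to its proof in \S\ref{closuresec}.

\section{The kernel of $d$}
\label{kersec}

In this section we describe $R$ and deduce theorem B. For $x \in \Khat$ and $m \geq 0$, put
\[ \nabla_m(x) = p^{-m}(g_m(x)-x). \]
The elements $h \in \Gamma$ such that $\vp(h(x)-x)$ is at least a given bound form a closed subgroup. Consequently $\vp(h(x)-x) \geq \vp(g_m(x)-x)$ for all $h \in \Gal(K_\infty/K_m)$, with equality if $h$ is a topological generator of this group. If $s \neq t$ are in $\Zp$ and $m = \vp(s-t)$, the difference quotient $(g^s(x)-g^t(x))/(s-t)$ therefore has the same valuation as $\nabla_m(x)$. Hence
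\[ R = \{ x \in \Khat \ : \ \nabla_m(x) \to 0 \text{ as } m \to +\infty \}. \]
This space contains $K_\infty$. We equip it with the valuation
\[ w(x) = \min\Bigl(\vp(x), \ \inf_{m \geq 0} \vp(\nabla_m(x))\Bigr). \]
The map $x \mapsto (x,\nabla_0(x),\nabla_1(x),\dots)$ identifies $R$ with a closed subspace of the space of null sequences in $\Khat$, so $(R,w)$ is a $\Qp$-Banach space.

We use Ax's inequality \cite{A70} in the following form. Let $F/K$ be a finite extension, let $x \in \Cp$, and suppose that $\vp(h(x)-x) \geq r$ for all $h \in \Gal(\Kbar/F)$, where $r \leq +\infty$. Then there is $y \in F$ with $\vp(x-y) \geq r-2$. Ax proves this for $x \in \Kbar$, with the constant $p/(p-1)^2 \leq 2$. For $x \in \Cp$ and $r$ finite, apply his result to any $x' \in \Kbar$ with $\vp(x-x') \geq r$; the case $r=+\infty$ follows because $F$ is closed.

\begin{prop}
\label{series}
\begin{enumerate}
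\item If $y_n \in K_n$ and $y_n \to 0$, then $\sum_{n \geq 0} p^n y_n$ converges in $(R,w)$.
\item Every $x \in R$ is the sum of such a series with $\vp(y_n) \geq w(x)-3$ for all $n$. If $x \in K_\infty$, this series can be taken to be finite.
\end{enumerate}
In particular, $K_\infty$ is dense in $(R,w)$.
\end{prop}

\begin{proof}
We have $\nabla_m(p^n y_n)=0$ if $m \geq n$, and $\nabla_m(p^n y_n) = p^{n-m}(g_m(y_n)-y_n)$ otherwise. Hence $w(p^n y_n) \geq \vp(y_n)$, which proves (1). Since $w \leq \vp$, the sum is also the $p$-adic sum.

If $x \in R$, Ax's inequality provides $x_n \in K_n$ with $\vp(x-x_n) \geq n+\vp(\nabla_n(x))-2$. Thus $x_n \to x$, and if $x \in K_\infty$ then $x_n=x$ for large $n$. Put $y_0=x_0$ and $y_n = p^{-n}(x_n-x_{n-1})$ for $n \geq 1$. Then $x = \sum_{n \geq 0} p^n y_n$, we have $\vp(y_0) \geq w(x)-2$, and for $n \geq 1$,
\[ \vp(y_n) \geq \min\bigl(\vp(\nabla_n(x)), \vp(\nabla_{n-1}(x))\bigr)-3. \]
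The right-hand side is at least $w(x)-3$ and tends to $+\infty$, which proves (2).
\end{proof}

Let $\Lambda = \sum_{n \geq 0} p^n \OO_{K_n}$ (finite sums) and $U = \{ x \in K_\infty : w(x) \geq 0\}$. The next statement contains theorem B.

\begin{theo}
\label{lattices}
We have $p^a \Lambda \subset \OO_{K_\infty}^{d=0} \subset p^{-c} U \subset p^{-c-3} \Lambda$.
\end{theo}

\begin{proof}
By props \ref{omega} and \ref{tate}, $p^{n+a}$ kills $\Omega_{\OO_{K_n}/\OO_K}$, which gives the first inclusion. The second one follows from prop \ref{lipschitz}, and the third one from (2) of prop \ref{series}.
\end{proof}

We also recover the two statements of \cite{B24} about the image of $d$.

\begin{coro}
\label{image}
The group $d(\OO_{K_\infty})$ has no nonzero $p$-divisible subgroup, and it is strictly contained in $\Omega_{\OO_{K_\infty}/\OO_K}$.
\end{coro}

\begin{proof}
Suppose that $x_0,x_1,\dots \in \OO_{K_\infty}$ satisfy $dx_i = p \, dx_{i+1}$. Each $x_i$ is the limit as $k \to +\infty$ of $x_i-p^k x_{i+k} \in \OO_{K_\infty}^{d=0}$, so $x_i \in p^{-c}U$ by prop \ref{lipschitz}. By theorem \ref{lattices}, $p^r dx_i=0$ with $r=a+c+3$. Hence $dx_0 = p^r dx_r = 0$, which is the first claim.

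For the second, it suffices to see that the nonzero module $\Omega_{\OO_{K_\infty}/\OO_K}$ is $p$-divisible. Any of its elements is killed by some $p^k$ and lies in $\Omega_{\OO_{K_n}/\OO_K} \simeq \OO_{K_n}/\frD_{K_n/K}$ for all large $n$. It is a multiple of $p$ there as soon as $\vp(\frD_{K_n/K}) \geq k+1$.
\end{proof}

\section{The closure of $K_\infty$ in $\bfont_2$}
\label{closuresec}

It remains to transfer these results to $\bfont_2$. The first proof does not use \S\ref{kersec}.

\begin{proof}[Proof of theorem A]
Take $m>2a+c+1$ and a uniformizer $\pi$ of $K_{m+1}$. By (1) of prop \ref{lift}, there is $z \in \afont_2 \cap \bfont_2(\Khat)$ with $\theta(z)=\pi$. Suppose that a sequence $(x_k)$ in $K_\infty$ converges to $z$ in $\bfont_2$. Since $\afont_2$ is open, $x_k \in K_\infty \cap \afont_2 = \OO_{K_\infty}^{d=0}$ for large $k$. Since $\theta$ is continuous, $x_k \to \pi$ for the $p$-adic topology. This contradicts coro \ref{unif}.
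\end{proof}

\begin{proof}[Proof of theorem C]
Let $X$ be the closure of $K_\infty$ in $\bfont_2(\Khat)$. By (2) of prop \ref{lift} and prop \ref{ball}, $X$ is the completion of $K_\infty$ with respect to the lattice $\OO_{K_\infty}^{d=0}$. By prop \ref{series}, $R$ is the completion of $K_\infty$ with respect to $U$. These lattices are commensurable by theorem \ref{lattices}, so the identity of $K_\infty$ extends to an isomorphism of Banach spaces $X \to R$. Its composite with the inclusion $R \subset \Khat$ is continuous and agrees with $\theta$ on $K_\infty$, hence on $X$.

Thus $\theta$ is a ring isomorphism from $X$ onto $R$. If $x \in R$ is nonzero then, as in \cite{B24}, $\nabla_m(1/x) = -\nabla_m(x)/(x \cdot g_m(x))$ tends to $0$, so that $R$ is a field. The description of $R$ by series is prop \ref{series}.
\end{proof}

\end{document}
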